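\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,microtype}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Non-linear equations with several catalytic variables]{Universal Asymptotics of Positive Non-Linear\\ Equations with Several Catalytic Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical exponent of strongly connected positive non-linear equations $F=x[Q(u,F)]_{\ge0}$ in an arbitrary number $d$ of catalytic variables. These equations count trees whose labels stay in an orthant, such as fully parked trees with $d$ kinds of cars.

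We show that the coefficients behave like $\rho^{-n}n^{-\alpha+o(1)}$, with only two possibilities. Either $\alpha$ has the universal value $2+d/2$, or $\alpha=\kappa+d/2$ for a Brownian cone exponent $\kappa\ge4$. Both cases occur for every $d\ge2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A catalytic variable records a parameter that is needed to decompose a combinatorial class but plays no role in the final count. With one such variable, the usual functional equations have algebraic solutions~\cite{BMJ}. If their coefficients are nonnegative, the critical exponent is moreover universal. Strongly connected linear equations give the factor $n^{-3/2}$; see Drmota and Hainzl~\cite{DH} and, for systems of any order, Banderier and Drmota~\cite{BD}. Non-linear equations give $n^{-5/2}$. This is due to Drmota, Noy and Yu~\cite{DNY} for order one, to~\cite{DH} for order two, and to Contat and Curien~\cite{CC} for all orders.

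With several catalytic variables, algebraicity is lost. Linear equations then count walks in an orthant, and by the work of Denisov and Wachtel~\cite{DW} their exponent varies continuously with the weights. Individual non-linear equations with two catalytic variables have been solved exactly or studied numerically, for instance those for Eulerian orientations~\cite{BMEP} and for $3$-stack-sortable permutations~\cite{DEG}. We know of no general asymptotic result for non-linear equations with three or more catalytic variables.

In this article we show that non-linearity brings universality back, for any number of catalytic variables.

\subsection{An example}\label{sec:example}

Given a binary tree $\mathfrak t$, let $P(\mathfrak t)$ be the number of ways to write $-1$, $0$ or $1$ on each vertex so that the sum over every fringe subtree is nonnegative and the total sum is zero. In other words, at most two cars arrive at each vertex, they drive towards the root, and in the end they fill the tree exactly. If $u$ marks the total sum, the decomposition at the root gives
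\[
F(x,u)=x(1+u)(1+F(x,u))^2+x\,\frac{(1+F(x,u))^2-(1+F(x,0))^2}{u}.
\]
Thus $\sum_{|\mathfrak t|=n}P(\mathfrak t)=[x^n]F(x,0)$ can be found by the quadratic method.

The higher moments $\sum_{|\mathfrak t|=n}P(\mathfrak t)^d$ count trees with $d$ kinds of cars. Each kind needs its own catalytic variable, and the equation becomes
\begin{equation}\label{eq:example}
F=x\Big[(1+F)^2\prod_{j=1}^d\big(u_j^{-1}+1+u_j\big)\Big]_{\ge0},
\end{equation}
where $[\,\cdot\,]_{\ge0}$ deletes the monomials in which some $u_j$ has a negative exponent. The unknown boundary terms are now functions of $d-1$ catalytic variables. Without solving the equation, we will show that the exponents for $d=1,2,3,4$ are $\frac52,3,\frac72,4$.

\subsection{Equations with several catalytic variables}

We write $u=(u_1,\dots,u_d)$ and $F(x,u)=\sum_{p\in\N^d}F_p(x)u^p$, where $\N=\{0,1,\dots\}$.

\begin{definition}
A positive non-linear equation in $d$ catalytic variables is an equation
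\begin{equation}\label{eq:main}
F(x,u)=x\,\big[Q(u,F(x,u))\big]_{\ge0},\qquad Q(u,y)=\sum_{\xi\in\Z^d}\sum_{k=0}^Kc_{\xi,k}\,u^\xi y^k,
\end{equation}
where the sum is finite, $c_{\xi,k}\ge0$, and $Q$ has degree $K\ge2$ in $y$. It is strongly connected if no $F_p$ is zero and the dependency graph of the infinite system for the $F_p$ is strongly connected.
\end{definition}

Since $[u^{-\ell}G]_{\ge0}$ is the iterated discrete difference $\Delta_1^{\ell_1}\cdots\Delta_d^{\ell_d}G$, these are the equations $F=x\sum_\ell\Delta^\ell\big(Q_\ell(u,F)\big)$ with nonnegative polynomials $Q_\ell$. The order and the degree are arbitrary.

\section{Results}

The first theorem says that the critical exponent always exists, and that its smallest possible value is isolated.

\begin{theorem}\label{Th1}
Suppose that \eqref{eq:main} is strongly connected. Then there are constants $\rho>0$ and $\alpha$ such that, for every $p\in\N^d$,
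\[
[x^n]F_p(x)=\rho^{-n}\,n^{-\alpha+o(1)}
\]
as $n\to\infty$ in a residue class outside of which these coefficients vanish. Moreover,
\[
\alpha=2+\frac d2\qquad\text{or}\qquad\alpha\ge4+\frac d2 .
\]
\end{theorem}

To describe the two cases, put $J(x,u)=xQ_y(u,F(x,u))$. For a positive definite matrix $\Sigma$, let $\kappa(\Sigma)$ be the \emph{cone exponent}: a Brownian motion with covariance $\Sigma$, started inside $\R_+^d$, stays there up to time $t$ with probability of order $t^{-\kappa/2}$, see~\cite{BS}.

\begin{theorem}\label{Th2}
Under the same assumption there is a unique $u^*\in(0,\infty)^d$ with $J(\rho,u^*)=1$, and $J(\rho,u_1^*u_1,\dots,u_d^*u_d)$ is the probability generating function of a centred random vector $q\in\Z^d$.
\begin{enumerate}
\item[(I)] If $q$ has infinite variance, then $\alpha=2+d/2$. Suitably rescaled, the $d$ coordinates of the random walk with step $q$ converge jointly to one and the same $3/2$-stable process.
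\item[(II)] If $q$ has a finite covariance matrix $\Sigma$, then $\kappa(\Sigma)\ge4$ and $\alpha=\kappa(\Sigma)+d/2$.
\end{enumerate}
\end{theorem}

For linear equations with $d\ge2$ one has $\alpha=\kappa+d/2$, and $\kappa$ can be any number larger than~$1$~\cite{DW}. In the non-linear case the whole range $1<\kappa<4$ is thus replaced by the single value~$2$. For $d=1$ we have $\kappa=1$, so (II) is impossible and we find the known exponent $5/2$. In higher dimensions the alternative cannot be avoided.

\begin{theorem}\label{Th3}
\emph{(a)} Let $d\le4$ and $Q=A(u_1)\cdots A(u_d)\,\varphi(y)$ with $\varphi'(0)>0$. If \eqref{eq:main} is strongly connected, then $\alpha=2+d/2$. This applies to \eqref{eq:example}.

\emph{(b)} For every $d\ge2$, both cases of Theorem~\ref{Th2} occur for quadratic equations, and $\alpha$ can be arbitrarily large in case \emph{(II)}.
\end{theorem}

We do not determine the factor $n^{o(1)}$; logarithms do appear in related problems~\cite{BMEP}. Systems, and products of differences such as $F\cdot\Delta F$, are not treated.

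\subsection*{Plan of the proofs}
\begin{enumerate}
\item In Section~\ref{sec:trees} we interpret $F$ as a generating function of labelled trees. Along a branch the labels perform a random walk with step $q$. For $d=1$, this walk and the device of following the largest child are the main tools of Contat and Curien~\cite{CC}. We show that the discriminant of the equation vanishes to third order at the critical point, with a cubic leading term $D_3$.
\item If $D_3\ne0$ (Section~\ref{sec:stable}), we apply the double root argument of the quadratic method (see~\cite{BMJ}) to \emph{scaling limits} of the equation. This identifies the joint limit of label and size, and shows that the walk sees the orthant as a half-space. We obtain $\alpha=2+d/2$.
\item If $D_3=0$ (Section~\ref{sec:max}), we prove that $q$ has finite variance. The tail moments of the $d$ coordinates are almost harmonic for one reflected random walk. If the variance were infinite, a maximum principle would force them to become proportional, and the boundary of the orthant does not allow this.
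\item Section~\ref{sec:gauss} treats the case of finite variance, and Section~\ref{sec:examples} proves Theorem~\ref{Th3}.
\end{enumerate}

Inequalities, products and quotients of vectors are taken coordinatewise. We write $\one=(1,\dots,1)$, $e_j$ for the unit vectors, $|\cdot|$ for the $\ell^1$ norm and $\|\cdot\|$ for the Euclidean norm. Positive constants $c,C$ may change from line to line, and $\asymp$ means equality up to such constants.

\section{Trees and the critical random walk}\label{sec:trees}

\subsection{Labelled trees}

A \emph{rule} is a pair $(\xi,k)$ with $c_{\xi,k}>0$. Fix $b\ge1$ such that $|\xi_j|\le b$ for all rules. We consider plane trees in which each vertex with $k$ children carries a rule $(\xi,k)$ and has weight $c_{\xi,k}$. The \emph{label} of a vertex is the sum of the vectors $\xi$ in its subtree, and the label of a tree is that of its root. A tree is \emph{admissible} if all labels lie in $\N^d$. Then $F$ counts admissible trees by size and label, and
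\[
R(x,u)=xQ(u,F)-F
\]
counts the trees in which only the root violates the condition. So $R$ has nonnegative coefficients, and each of its labels $p$ satisfies
\begin{equation}\label{eq:boundary}
p\ge-b\one\qquad\text{and}\qquad\min_jp_j<0 .
\end{equation}

A \emph{step} is a vertex with a rule $(\xi,k)$, one vacant child position, and $k-1$ admissible \emph{side trees}. Its label $q$ is $\xi$ plus the side labels, and its size $v$ is one plus the side sizes. Steps are counted by $J$. An admissible tree with a marked vertex consists of the subtree of that vertex and a sequence of steps, the \emph{spine}, along which the label stays in $\N^d$.

Strong connectivity says that any two labels are joined by a spine. Hence the $F_p$ have a common radius of convergence $\rho<\infty$, and $\rho>0$ because $F(x,\one)$ is majorized by the solution of $y=xQ(\one,y)$. The labels of steps generate $\Z^d$ as a semigroup, and the pairs $(q,v)$ generate a subgroup $\mathbb L$ of finite index in $\Z^{d+1}$. Every admissible tree can serve as a side tree, so the pairs (label, size) of admissible trees lie in one coset of $\mathbb L$. By grafting fixed spines, it is enough to prove Theorem~\ref{Th1} for $p=0$ and $(0,n)$ in this coset.

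\begin{lemma}\label{le:critical}
If $J(x,u)<1$ at a positive point $(x,u)$, then $F$ converges in a neighbourhood of that point. There is exactly one positive $u^*$ with $J(\rho,u^*)\le1$, and $J(\rho,u^*)=1$.
\end{lemma}

\begin{proof}
Since $K\ge2$, $F$ is finite wherever $J$ is. Let $F^{(h)}$ count the admissible trees of height at most $h$. Then $F^{(h+1)}=xQ(u,F^{(h)})-R^{(h)}$, with Laurent polynomials $R^{(h)}$ increasing to $R$. If $J(x,u)<1$, some $y>F(x,u)$ satisfies $xQ(u,y)-R(x,u)<y$. For some $h$, the inequalities $F^{(h)}<y$ and $xQ(u,y)-R^{(h)}<y$ then hold in a neighbourhood of $(x,u)$. By induction $F^{(h')}<y$ there for all $h'\ge h$. This proves the first claim, and it follows that $J(\rho,\cdot)\ge1$.

Let $x<\rho$ and $\nu(q)=[u^q]J(x,u)$. For $p=mb\one$, marking a vertex gives $F_p(x)\sum_l\nu^{*m}(0)^l\le xF_p'(x)<\infty$. Hence $\nu^{*m}(0)<1$ for all $m\ge1$. Let $\nu'$ be the restriction of $\nu$ to a finite set which generates $\Z^d$ as a semigroup. Exponential tilting shows that $\limsup\nu'^{*m}(0)^{1/m}=\min_u\sum_q\nu'(q)u^q$. So $\{u:\sum_q\nu'(q)u^q\le1\}$ is compact and non-empty. Intersecting over all $\nu'$ and all $x<\rho$ gives $u^*$. It is unique because $J(\rho,\cdot)\ge1$ is strictly convex in $\log u$.
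\end{proof}

From now on we rescale $x$, $u$ and $F$ so that
\[
\rho=1,\qquad u^*=\one,\qquad F(1,\one)=1 .
\]
Then $W(p,n)=[x^nu^p]F$ is a probability distribution, and $X,X_1,X_2,\dots$ denote independent labels drawn from it. Likewise $J$ defines a random step $(q,v)$: its rule is chosen with probability $kc_{\xi,k}$, and its side trees are independent. Let $Y_t=(S_t,V_t)$ be the random walk which starts at $0$ and performs such steps at the times of a Poisson process of rate one.

\subsection{The discriminant}

For $(x,u)$ near $(1,\one)$, the function $y\mapsto xQ(u,y)-y$ has a non-degenerate critical point near $y=1$. The critical value $M(x,u)$ is analytic, and for positive arguments it is the minimum over $y>0$. Put $c_0=2Q_{yy}(\one,1)$ and $D=c_0(R-M)$. Taylor's formula at the critical point gives
\begin{equation}\label{eq:square}
D(x,u)=(1+o(1))\,(J(x,u)-1)^2\qquad\big((x,u)\to(1,\one),\ |x|\le1,\ |u_j|\le1\big).
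\end{equation}
For $\lambda\in\R_+^d$ let $\psi(\lambda)=J(1,e^{-\lambda})-1=\E e^{-\lambda\cdot q}-1$. We also put $R(p)=[u^p]R(1,u)$ and
\[
g_4(s)=e^{-s}-1+s-\tfrac{s^2}2+\tfrac{s^3}6,\qquad g_2(s)=g_4''(s)=e^{-s}-1+s .
\]
For $s\ge-1$ we have $g_2(s)\asymp\min(s^2,|s|)$ and $g_4(s)\asymp s^2g_2(s)$.

\begin{lemma}\label{le:disc}
We have $\E q=0$ and $\sum_p|p|^3R(p)<\infty$. For small $\lambda\ge0$,
\begin{equation}\label{eq:D3}
D(1,e^{-\lambda})=D_3(\lambda)+c_0\sum_pR(p)\,g_4(\lambda\cdot p)+M_4(\lambda),
\end{equation}
where $D_3$ is a cubic form, nonnegative on $\R_+^d$, and $M_4(\lambda)=O(|\lambda|^4)$ is analytic. Moreover
\begin{equation}\label{eq:index}
\psi(t\lambda)\le Ct^{3/2}\psi(\lambda)\quad(0\le t\le1),\qquad\psi(\lambda)\asymp\sum_j\psi(\lambda_je_j).
\end{equation}
\end{lemma}

\begin{proof}
For $x<1$, Lemma~\ref{le:critical} shows that $\{s:J(x,e^s\one)<1\}$ is an open interval $(s_-,s_+)$ containing $0$, that $J=1$ at both ends, and that $s_\pm\to0$ as $x\to1$. The function $\delta(s)=D(x,e^s\one)$ is nonnegative for small $s\le s_+$, and it vanishes at $s_\pm$. In particular $\delta'(s_-)=0$. By \eqref{eq:boundary}, only finitely many terms of $R$ contribute negatively to $\delta'''$, so $\delta'''\ge-C$ uniformly in $x$.

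Taylor's formula at $s_-$, evaluated at $s_+$, now gives $\delta''(s_-)\le C(s_+-s_-)$. Evaluated at $s<s_-$, it gives $\delta(s)\le C(s_+-s)^3$. Letting $x\to1$ we obtain
\[
D(1,e^{-s}\one)=O(s^3)\qquad(s\downarrow0).
\]
Thus $\psi(s\one)=O(s^{3/2})$ and $\sum_j\E q_j=0$. Since $\psi\ge0$, each $\E q_j$ is at most $0$, and so $\E q=0$.

Taking a third difference gives $\sum_pR(p)(1-e^{-s\one\cdot p})^3=O(s^3)$, so the third moment is finite by Fatou's lemma. As $D(1,e^{-\lambda})\sim\psi(\lambda)^2=o(|\lambda|^2)$, its Taylor coefficients of order at most two vanish. This is \eqref{eq:D3}.

Finally $\psi(\lambda)=\E g_2(\lambda\cdot q)\ge c|\lambda|^2$. The first part of \eqref{eq:index} therefore follows from \eqref{eq:square}, \eqref{eq:D3} and $g_4(ts)\le Ct^3g_4(s)$. The second follows from $|\lambda\cdot q|\le\sum_j|\lambda_jq_j|\le|\lambda\cdot q|+2b|\lambda|$.
\end{proof}

For $T\ge T_0$, where $T_0$ is a large power of two, define $r(T)=(r_1(T),\dots,r_d(T))$ by
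\[
\E\min\big(q_j^2/r_j(T)^2,\,1\big)=1/T .
\]

\begin{lemma}\label{le:scales}
For $L\ge1$ and $m\in\Z$,
\begin{equation}\label{eq:r}
L^{1/2}\le r_j(LT)/r_j(T)\le CL^{2/3},\qquad\PP(S^j_T=m)\le C/r_j(T).
\end{equation}
The processes $(S_{Tt}/r(T))_{t\ge0}$ are tight. Each subsequential limit $Z$ is a centred L\'evy process with jumps in $\R_+^d$. Its Laplace exponent $\Psi(\lambda)=\lim T\psi(\lambda/r(T))$ is positive on $\R_+^d\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $\chi(r)=\psi(e_j/r)\asymp\E\min(q_j^2/r^2,|q_j|/r)$. By \eqref{eq:index},
\[
cL^{3/2}\chi(r)\le\chi(r/L)\le CL^2r^{-2}\,\E[q_j^2;|q_j|\le r]+CL\chi(r).
\]
Taking $L$ large shows that $\chi(r)\asymp r^{-2}\E[q_j^2;|q_j|\le r]$. Hence $T\chi(r_j(T))\asymp1$, and \eqref{eq:index} gives the upper bound on $r_j(LT)$. The lower bound holds because $r_j(T)^2/T=\E\min(q_j^2,r_j(T)^2)$ is nondecreasing. We also get $1-\E\cos(q_j/r)\ge c\chi(r)$, and Fourier inversion yields the bound on $\PP(S_T^j=m)$.

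The remaining claims follow from $T\chi(r_j(T))\asymp1$, from \eqref{eq:index}, and from the uniform integrability
\[
T\,\E[|q_j|/r_j;\,|q_j|>Lr_j]\le CTL\chi(Lr_j)\le CL^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Following the largest child}

We choose some measure of magnitude for trees and follow a largest child, starting from the root. Every tree has such a spine, which gives upper bounds. Conversely, a spine along which the spine child is strictly the largest can be read off the tree, which gives lower bounds.

Let $W^*(n)=\sup\{W(p,n'):p\in\N^d,\ n'\ge n\}$. Let $\pi(n)$ be the probability that $-S$ stays in $\N^d$ up to and including the first time that $V\ge n/2$.

\begin{lemma}\label{le:upper}
For large $n$ and all $t>0$,
\begin{align}
W^*(n)&\le W(\mathrm{size}\ge n/2)\,\sup_y\frac1t\int_t^{2t}\PP(Y_s=y)\,ds+\PP(V_{2t}\ge n/2)\,W^*\Big(\frac n{3K}\Big),\label{eq:up1}\\
W(0,n)&\le\pi(n)\,W^*\Big(\frac n{3K}\Big).\label{eq:up2}
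\end{align}
\end{lemma}

\begin{proof}
A tree of size $m>1$ has a root subtree of size at least $(m-1)/K$. Fix $y=(p,n')$ with $n'\ge n$. Kill the process $y-Y_s$ when its label leaves $\N^d$ or when its size drops from some $m$ to less than $(m-1)/K$, and stop it when $V_s\ge n/2$. Then $W(y-Y_s)$ is a bounded submartingale. If it is stopped alive, its value is at most $W^*(n/3K)$. Averaging over $s\in[t,2t]$ gives \eqref{eq:up1}, and letting $s\to\infty$ gives \eqref{eq:up2}.
\end{proof}

We will use that $W^*(n)\le n^{-\gamma}+o(1)W^*(n/3K)$ implies $W^*(n)=O(n^{-\gamma})$.

\section{The universal case}\label{sec:stable}

In this section we assume that $D_3\ne0$. By \eqref{eq:index} we have $D_3(\gamma\one)=1$ for some $\gamma>0$. For $y=(q,v)$ put $h(y)=\gamma\sum_jq_j$. Then $\psi(s\gamma\one)\sim s^{3/2}$, so $h(Y_T)/T^{2/3}$ converges to a $3/2$-stable law. In particular $q$ has infinite variance.

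\subsection{The quadratic method in the limit}

With principal square roots, put
\[
\Phi(\lambda,\chi)=(\lambda-\sqrt\chi)\sqrt{\lambda+2\sqrt\chi},\qquad\text{so that}\qquad\Phi^2=\lambda^3-3\lambda\chi+2\chi^{3/2}.
\]

\begin{lemma}\label{le:limit}
There are invertible linear maps $N_Ty=(h(y)/T^{2/3},\,z_T(y),\,v/v_T)$ from $\R^{d+1}$ to $\R\times\R^{d-1}\times\R$ such that $(N_TY_{Tt})_{t\ge0}$ converges to a L\'evy process $\mathcal Y=(\mathcal H,\mathcal Z,\mathcal V)$ with
\[
\log\E\exp\big(is\mathcal H_1+i\zeta\cdot\mathcal Z_1+i\omega\mathcal V_1\big)=\Phi\big(-is,\ \|\zeta\|^2-i\omega\big).
\]
\end{lemma}

\begin{proof}
It suffices to find such maps along a subsequence of any sequence $T\to\infty$. Put $r=T^{2/3}$.

\emph{Normalization.} Let $B_T$ be the set of $\eta\in\R^{d+1}$ with $T|\E e^{it\eta\cdot(q,v)}-1|\le1$ for all $|t|\le1$. It is a compact neighbourhood of $0$, of diameter $O(T^{-1/2})$ since the steps span $\R^{d+1}$. Choose the rows of $N_T$ in $B_T$ so that $|\det N_T|$ is maximal. Every element of $B_T$ is then a combination of the rows with coefficients in $[-1,1]$. For $\Re\lambda\ge0$ put
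\[
\psi_T(\lambda,\eta)=T\big(\E e^{-\lambda h(y)/r+i\eta\cdot N_Ty}-1\big),\qquad y=(q,v).
\]
We have $\psi_T(\lambda,0)\to\lambda^{3/2}$ and
\begin{equation}\label{eq:nondeg}
\sup_{|t|\le1}|\psi_T(0,t\eta)|\ge1\qquad\text{for }\eta\notin[-1,1]^{d+1}.
\end{equation}
Apply the Cauchy--Schwarz inequality to the identity $zz'-1=(z-1)+(z'-1)+(z-1)(z'-1)$. It shows that the $\psi_T$ are locally bounded and equicontinuous in $\lambda$, and that
\begin{equation}\label{eq:growth}
\limsup_{T}|\psi_T(\lambda,\eta)-\lambda^{3/2}|\le C(1+|\eta|)(1+|\eta|+|\lambda|^{3/4}),
\end{equation}
locally uniformly. Let $D_T(\lambda,\eta)$ be $T^2D$ evaluated at the corresponding point $(x,u)$. By \eqref{eq:square}, $D_T=\psi_T^2+o(1)$.

\emph{The boundary term disappears from $\partial_\lambda D_T$.} Write $R(y)$ for the coefficients of $R$. The fourth derivatives in $\eta$ of the term $T^2M$ are bounded, because $\|N_T\|=O(T^{-1/2})$. A central fourth difference of $D_T(0,\cdot)$ therefore shows that $T^2\sum_yR(y)|e^{i\eta\cdot N_Ty}-1|^4$ is locally bounded. Averaging over $\eta$ gives
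\[
T^2\sum_yR(y)\min(1,|N_Ty|^4)\le C .
\]
Since $T^2=r^3$ and $\sum R(y)|h(y)|^3<\infty$, we may split at $|h|=\epsilon r$ and conclude that
\[
T^2\sum_yR(y)\,\frac{|h(y)|}r\,\min(1,|N_Ty|^4)\to0 .
\]
So the terms with $|N_Ty|>1$ contribute $o(1)$ to $\partial_\lambda D_T$, and the fourth derivatives in $\eta$ of what remains tend to $0$. For $\Re\lambda>0$ its third derivative in $\lambda$ tends to $0$ as well, by dominated convergence. Moreover $\partial_\lambda D_T$ is locally bounded there, by Cauchy's formula. Along a subsequence it therefore converges locally uniformly to a polynomial in $(\lambda,\eta)$ of degree at most two in $\lambda$. By \eqref{eq:growth} this polynomial has the form
\[
3\big((\lambda+\beta(\eta))^2-\chi(\eta)\big),\qquad\beta(0)=\chi(0)=0 .
\]

\emph{The double root.} Let $\eta_T\to\eta$ and let $g$ be a limit point of $\psi_T(\cdot,\eta_T)$. It is analytic for $\Re\lambda>0$ and continuous up to the imaginary axis, where $\Re g\le0$. Also $g\sim\lambda^{3/2}$ at infinity, and
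\[
g^2=(\lambda+\beta)^3-3\chi\,(\lambda+\beta)+\text{const}.
\]
We claim that this cubic has a multiple root with $\Re\lambda\ge0$. Otherwise it has no root in the open half-plane and only simple roots on the axis. Along the axis, $\arg g$ then increases from $-3\pi/4$ to $3\pi/4$ with jumps of at most $\pi/2$. This contradicts $\Re g\le0$. As roots in the open half-plane have even order, we obtain
\begin{equation}\label{eq:g}
g(\lambda)=(\lambda+\beta-\sigma)\sqrt{\lambda+\beta+2\sigma},\qquad\sigma^2=\chi,\quad\Re\sigma\ge0 .
\end{equation}
For $\eta=0$ this gives $g(0)=0$. Thus $\psi_T(0,\eta_T)\to0$ whenever $\eta_T\to0$, which means that $N_TY_T$ is tight. We pass to a subsequence along which $\psi_T$ converges locally uniformly.

\emph{Identification.} Applying \eqref{eq:growth} with $|\lambda|\asymp|\eta|^{4/3}$ gives $\beta=O(|\eta|^{4/3})$ and $\chi=O(|\eta|^{8/3})$ at infinity. Replacing $\eta$ by $-\eta$ conjugates $\beta$ and $\chi$. Hence
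\[
\beta=-il_1(\eta),\qquad\chi=a(\eta)-il_2(\eta),
\]
with real linear forms $l_1,l_2$ and a real quadratic form $a$. If $a(\eta)<0$, then $\arg\sigma$ is close to $\pm\pi/2$ at large multiples of $\eta$. There $g(-\beta)=-\sqrt2\,\sigma^{3/2}$ has positive real part, which is impossible. So $a\ge0$, and the limit of $\psi_T(0,\eta)$ is $\Phi(-il_1,a-il_2)$. By \eqref{eq:nondeg}, the forms $a,l_1,l_2$ have no common zero except $0$.

The form $h/r$ equals $\eta_T\cdot N_T$ with bounded $\eta_T$. At a limit point $\eta^h$ we have $l_1=1$ and $a=l_2=0$. A positive multiple of $v$ equals $\eta_T\cdot N_T$ with $\|\eta_T\|=1$. A limit point $\eta^v$ corresponds to a nonnegative infinitely divisible variable, so the exponent at $t\eta^v$ is $O(t)$ as $t\to\infty$. This forces $a=l_1=0$ at $\eta^v$, and then $l_2>0$. We complete $\eta^h$ and $\eta^v/l_2(\eta^v)$ by an $a$-orthonormal basis of $\ker l_1\cap\ker l_2$. In this basis the limit has the required form.
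\end{proof}

\begin{lemma}\label{le:llt}
\emph{(a)} We have $|\det N_T|=T^{-(2d+4)/3+o(1)}$, and $v_T$ varies regularly with index $4/3$. For $T'\ge T$,
\[
\|N_{T'}N_T^{-1}\|\le C(T/T')^{1/2},\qquad\|N_TN_{T'}^{-1}\|\le C(T'/T)^2 .
\]

\emph{(b)} The variables $\mathcal Y_t$ have densities $\varphi_t$, jointly continuous and bounded for $t$ in compact subsets of $(0,\infty)$. Uniformly for such $t$ and for $y\in\mathbb L$,
\[
\PP(Y_{Tt}=y)=[\Z^{d+1}:\mathbb L]\,|\det N_T|\,\big(\varphi_t(N_Ty)+o(1)\big).
\]
Moreover $\varphi_1(0,0,v_0)>0$ for some $v_0>0$.

\emph{(c)} Jointly with Lemma~\ref{le:limit}, $S_{Tt}/r(T)$ converges to $c_1\mathcal H_t\one$, for a constant $c_1>0$.
\end{lemma}

\begin{proof}
By the homogeneity of $\Phi$, $\mathcal Y_t$ has the law of $t^{\mathsf E}\mathcal Y_1$, where $\mathsf E=\operatorname{diag}(\frac23,\dots,\frac23,\frac43)$. The zeros of $\Re\Phi(-is,\|\zeta\|^2-i\omega)$ form a closed subgroup invariant under $t^{\mathsf E}$, hence an $\mathsf E$-invariant subspace. It is trivial, because the exponent is non-zero and homogeneous of degree $3/2$ or $3/4$ along every eigenvector of $\mathsf E$. So $\mathcal Y_1$ is not supported on an affine hyperplane.

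(a) By the convergence of types theorem~\cite{Bi}, the limit points of $N_TN_{LT}^{-1}$ lie in $L^{\mathsf E}\mathcal G$, locally uniformly in $L$. Here $\mathcal G$ is the compact group of linear maps that preserve the law of $\mathcal Y_1$. Iterating with a large $L$ gives (a).

(b) We use Fourier inversion. Let $\vartheta=N_T^{\top}\eta$ be small, with $|\eta|$ large. By (a) there is $T'\le T$ with $\vartheta=N_{T'}^\top\eta'$, $|\eta'|\asymp1$ and $|\eta|\le C(T/T')^2$. Hence $-\Re\psi_T(0,\eta)\ge cT/T'\ge c|\eta|^{1/2}$, which gives dominated convergence. The rest of the torus dual to $\mathbb L$ contributes an exponentially small term.

Since $\varphi_1=\varphi_{1/2}*\varphi_{1/2}$, the integral $\int\varphi_1(0,0,v)\,dv$ is the density of $(\mathcal H_1,\mathcal Z_1)$ at $0$. It is positive, because a non-degenerate strictly stable law of index larger than one has a positive density~\cite{Ta}.

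(c) By Lemma~\ref{le:scales}, each limit of $S^j_{Tt}/r_j(T)$ is a non-zero centred process $s\mathcal H+\zeta\cdot\mathcal Z+\omega\mathcal V$ without negative jumps. The finite mean forces $\omega=0$. The process is then $3/2$-stable without negative jumps, so the square of its characteristic exponent is purely imaginary. Since $\Re\Phi(-is,\|\zeta\|^2)^2=2\|\zeta\|^3$, we get $\zeta=0$. The definition of $r_j$ now determines $s>0$.
\end{proof}

\subsection{Proof of Theorems~\ref{Th1} and~\ref{Th2} when $D_3\ne0$}

\emph{Upper bound.} The size $v$ is attracted to a stable law of index $3/4$. Hence $W(\text{size}\ge n)\le n^{-3/4+o(1)}$, and $V_{2t}/n\to0$ in probability for $t=n^{3/4-\epsilon}$. By \eqref{eq:up1} and Lemma~\ref{le:llt}, letting $\epsilon\to0$,
\[
W^*(n)\le n^{-7/4-d/2+o(1)}.
\]
Index the walk by its steps for a moment, and let $\tau$ be the first $k$ with $h(Y_k)>0$. The Spitzer--Baxter identity for a half-space~\cite{GS} gives
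\[
\pi(n)\le\PP(V_\tau\ge n/2)\le C\big(1-\E e^{-V_\tau/n}\big)=C\exp\Big(-\sum_{k\ge1}\frac1k\,\E\big[e^{-V_k/n};h(Y_k)>0\big]\Big).
\]
For large $k\le n^{3/4-\epsilon}$ the expectation is close to $\PP(\mathcal H_1>0)=1/3$. Thus $\pi(n)\le n^{-1/4+o(1)}$, and \eqref{eq:up2} yields $W(0,n)\le n^{-2-d/2+o(1)}$.

\emph{Lower bound.} We construct marked trees, whose total weight is $nW(0,n)$. Choose $T=n^{3/4+o(1)}$ with $n/v_T\to v_0$. Fix a large $L$ and then a small $\delta$.

A \emph{stage at scale $T'$} runs the walk until its displacement is at least $r(LT')$. It succeeds if the displacement has stayed above $-r(T')$, and if the total increment $y$ satisfies $|N_{T'}y|\le C_L$. The scale function of $-\mathcal H$ is a multiple of $s^{1/2}$. So, started at $1$, the processes $\mathcal H$ and $-\mathcal H$ pass a high level $s$ before $0$ with probabilities of order $s^{-1}$ and $s^{-1/2}$, respectively \cite[Chapter~VII]{Be}. By Lemma~\ref{le:llt}(c), for large $T'$ a stage succeeds with probability at least $cL^{-2/3}$ for $S$, and at least $cL^{-1/3}$ for $-S$. Here $c$ does not depend on $L$.

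Start from a fixed tree with a large label. Perform successful stages at scales that grow by the factor $L$, and stop after the first scale $T'$ with $LT'\ge\delta T$. We arrive at a point $y_1$. Do the same backwards from $(0,n)$, after a fixed spine that joins a large label to $0$. We arrive at a point $y_2$. The total weight of these two pieces is at least $T^{-1-\epsilon}$, where $\epsilon\to0$ as $L\to\infty$. The labels of $y_1$ and $y_2$ are at least $r(\delta T)$, and Lemma~\ref{le:llt}(a) gives
\[
N_T(y_2-y_1)=(0,0,v_0)+O(\delta^{1/2})+o(1).
\]
So $\PP(Y_t=y_2-y_1)\ge c|\det N_T|$ for $T\le t\le(1+\delta)T$.

Condition on this event and put $\tilde S_s=S_s-(s/t)S_t$. By Lemma~\ref{le:llt}(b), the law of each half of the bridge is at most a constant times that of the free walk. Hence the rescaled process $\tilde S/r(T)$ is tight, and its coordinates differ by $o(1)$. With probability bounded below, a fixed positive fraction of the times $s$ therefore satisfy $\tilde S_s\le\min\tilde S+r(\delta T)$ in all coordinates at once. The law of the bridge is invariant under cyclic shifts, so $\PP(\tilde S\ge-r(\delta T))\ge c$. On that event the path from $y_1$ to $y_2$ stays in the orthant.

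The outer pieces are defined by hitting times, so the resulting spine determines all three pieces. Integrating over $t$, we find
\[
nW(0,n)\ge cT^{-1-\epsilon}\cdot T\,|\det N_T|=T^{-(2d+4)/3-\epsilon+o(1)}.
\]
Hence $W(0,n)\ge n^{-2-d/2-o(1)}$. \qed

\section{A maximum principle}\label{sec:max}

This section proves that \emph{if $D_3=0$, then $q$ has finite variance}. We assume throughout that $D_3=0$ and $\E|q|^2=\infty$, and derive a contradiction.

Scales $T\ge T_0$ are now powers of two. For $a\in\N^d$ let $T(a)$ be the least scale with $a\le r(T)$. We put
\[
H(a)=\PP(X\ge a),\qquad w(T)=\PP(X\ge r(T)).
\]

\subsection{Regularity of the labels}

\begin{lemma}\label{le:support}
Let $Z$ be a limit process from Lemma~\ref{le:scales}, and let $E$ be the smallest linear subspace in which it lives.
\begin{enumerate}
\item[(a)] $E$ contains a vector $e^+$ with positive coordinates.
\item[(b)] For every polygonal path in $E$ starting at $0$ and every $\epsilon>0$, the process $Z$ stays within $\epsilon$ of some parametrization of the path with positive probability.
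\item[(c)] If all $q_j$ have infinite variance, then $\dim E\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
No non-zero $\lambda\ge0$ is orthogonal to $E$, since $\Psi(\lambda)>0$. This gives (a) by separation.

The term $T^2M_4(\lambda/r(T))$ converges to a form that involves only the coordinates of finite variance. If $z\in\R^d$ vanishes on these coordinates, then \eqref{eq:square} and \eqref{eq:D3} give
\begin{equation}\label{eq:zz}
\big(2\Psi\,\partial_z^2\Psi+2(\partial_z\Psi)^2\big)(t\one)=\lim c_0T^2\sum_pR(p)\,\Big(z\cdot\frac pr\Big)^2g_2\Big(t\one\cdot\frac pr\Big).
\end{equation}
Since $g_2$ is convex, the right-hand side divided by $t$ is nondecreasing in $t$.

(b) Suppose that $z\cdot Z$ has bounded variation. The coordinates of finite variance form a non-degenerate Brownian motion, independent of the others. So $z$ vanishes on them and \eqref{eq:zz} applies. At $t\one$, as $t\to\infty$, we have $\partial_z\Psi=O(1)$, $\partial_z^2\Psi=o(1/t)$ and $\Psi=O(t^2)$. Thus \eqref{eq:zz} is $o(t)$, hence zero, and $z\cdot Z=0$. Every non-zero linear functional of $Z$ therefore has unbounded variation.

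The rest is standard (compare~\cite{Si}). Change the measure by tilting the Gaussian part, and by multiplying the L\'evy measure by a function with values in $[\frac12,\frac32]$ that equals $1$ near $0$ and near infinity. The drifts obtained in this way form a convex set whose support function is infinite in every direction of $E$. Hence they fill $E$. A large drift during a short time makes $Z$ follow a given segment with high probability. The two laws are equivalent on bounded time intervals, and (b) follows.

(c) Suppose that $E=\R e^+$. Then \eqref{eq:zz} vanishes for all $z\perp E$. By \eqref{eq:boundary}, $\operatorname{dist}(p/r,E)\ge c|p/r|$ for all labels $p$ of $R$, except for the finitely many with only negative coordinates. These are negligible because $r_j^2/T\to\infty$. Hence $\Psi(\one)^2=\lim c_0T^2\sum R(p)g_4(\one\cdot p/r)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{le:harnack}
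We have $w(2T)\ge cw(T)$ and $\PP(X\not\le r(T))\le Cw(T)$.

Suppose that, along a sequence of scales, the walk converges to $Z$ and the measures $\PP(X/r(T)\in\cdot\,)/w(T)$ converge vaguely on $\R^d\setminus\{0\}$ to $W_\infty$. Then $W_\infty$ charges no hyperplane $p_j=\mathrm{const}$, and it is either zero or has support $E\cap\R_+^d$.
\end{lemma}

\begin{proof}
We use two inequalities for sets $A\subset\N^d$. First let $N(p)=\max_j|p_j|/r_j(T)$. Call a step \emph{small} if its side labels have smaller $N$ than the label on which it is grafted. A spine of small steps can be read off the tree, so
\begin{equation}\label{eq:super}
\PP(X\in A)\ge\PP\big(X+S_t\in A,\ X+S\text{ stays in }\N^d\text{ and makes only small steps}\big).
\end{equation}
Secondly, let $N$ be any seminorm with $N(\xi)\le\frac14$ for all rules, and let $A\subset\{N\ge1\}$. A vertex with $N\ge\frac12$ has a child with $N\ge\frac1{4K}$. We argue as in Lemma~\ref{le:upper}, stop when $N(S_s)>\frac12$, and sum over the starting points in $A$. This gives
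\begin{equation}\label{eq:sub}
\PP(X\in A)\le\PP\big(N(X)\ge\tfrac1{4K}\big)\Big(\sup_p\PP(p+S_t\in A)+\PP\big(\sup_{s\le t}N(S_s)>\tfrac12\big)\Big).
\end{equation}

Letting the walk follow the direction $e^+$ in \eqref{eq:super}, and arguing along subsequences, we get
\[
w(2T)\ge c_\eta\,\PP(X\ge\eta r(T))\qquad(\eta>0).
\]
The case $\eta=1$ is the first claim.

Let $w^*(T)=\PP(X\not\le r(T))$, and fix a power of two $L>16K^2$. Apply \eqref{eq:sub} with $N(p)=\max_j|p_j|/r_j$, with $t=\epsilon T$, and with $A=\{p\not\le r(T),\ p_j\in I\}$, where $I$ is an interval of length $\eta r_j$. Given $\delta>0$, Lemma~\ref{le:scales} allows us to choose $\epsilon$ and then $\eta$ so that, for large $T$,
\begin{equation}\label{eq:slab}
\PP(X\not\le r(T),\ X^j\in I)\le\delta\,w^*(T/L).
\end{equation}
Hence $w^*(T)\le C_\eta w(T)+d\delta\,w^*(T/L)$. For small $\delta$, the first claim shows that $w^*/w$ is bounded. Now \eqref{eq:slab} also gives the statement on hyperplanes.

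For $z\perp E$, apply \eqref{eq:sub} with $N(p)=|z\cdot p/r|$, a set $A$ such that $A/r$ is bounded, and $t=sT$. The first factor is $O(w(T))$. The second tends to $0$ as $T\to\infty$ and then $s\to\infty$. So $W_\infty$ lives on $E$. If it is not zero, its support contains a point of the open orthant. By \eqref{eq:super} and Lemma~\ref{le:support}(b) it then contains all of $E\cap\R_+^d$.
\end{proof}

In particular $H(a)\asymp w(T(a))$. Put $\theta(T)=Tw(T)$ and $\Theta(T)=\sum_{T'<T}\theta(T')$. By Lemma~\ref{le:harnack}, the truncated variances $\Sigma_j(T)=r_j(T)^2/T=\E\min(q_j^2,r_j(T)^2)$ satisfy $\Sigma_j(2T)/\Sigma_j(T)-1\asymp\theta(T)$. Thus $\theta$ is bounded, and
\begin{equation}\label{eq:Sigma}
\log\big(\Sigma_j(T)/\Sigma_j(T')\big)\asymp\Theta(T)-\Theta(T')\qquad(T\ge T').
\end{equation}
Since one coordinate has infinite variance, all of them do.

\subsection{A reflected walk}

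Let $A_t$ be the Markov chain on $\N^d$ which jumps from $a$ to $a'=(a-q)^+$ at each step. This is Lindley's recursion. We define the vector of tail moments
\[
f(a)=\E[X;\,X\ge a]\quad(a\ne0),\qquad f(0)=0 .
\]
Put $\theta^*(T)=\sum_{m\ge0}2^{-m/3}\theta(2^mT)$. By Lemma~\ref{le:harnack} and \eqref{eq:r}, for $a\ne0$ and $T=T(a)$,
\begin{equation}\label{eq:f}
f_i(a)\asymp\sum_{T'\ge T}r_i(T')w(T')\le C\,\frac{r_i(T)}T\,\theta^*(T).
\end{equation}
A scale is \emph{good} if $\theta^*(T)\le\Lambda\theta(T)$, for a constant $\Lambda$ chosen below, and \emph{bad} otherwise. A step of the chain is \emph{big} if $T(a')=T_0$ or some side label has scale at least $T(a')$. Let $\sigma$ be the time of the first big step, and put $f(A_\infty)=0$.

\begin{lemma}\label{le:mart}
If $\Lambda$ is large, the following hold for every $i$ as $|a|\to\infty$, uniformly over stopping times $\tau\le\sigma$.
\begin{enumerate}
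\item[(a)] $\E_af_i(A_\tau)=(1+o(1))f_i(a)$.
\item[(b)] $\PP_a(A_\tau=a')=o(f_i(a))$ for each fixed $a'\ne0$.
\item[(c)] $\E_a[f_i(A_\sigma);\,T(A_\sigma)\text{ is bad}]\le f_i(a)/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Occupation times.} If a step is not big, every label that is at least $a'$ has a larger scale than the side labels. As in \eqref{eq:super}, it follows that $H(A_t)1_{t<\sigma}$ is a supermartingale.

Let $\mathcal B_l=\{a'\ne0:2^{-l-1}<H(a')\le2^{-l}\}$, and let $T_l$ be the largest scale of a point with $H\ge2^{-l-2}$. Then $w(T_l)\asymp2^{-l}$. Put $\pi_l=\min(2^{-l},H(a))$. We claim that for every $\phi\ge0$ on $\Z$,
\begin{equation}\label{eq:green}
\E_a\int_0^\sigma1_{\mathcal B_l}(A_t)\,\phi(A^j_t)\,dt\le C\,2^l\pi_l\,\|\phi\|_1\,\frac{T_l}{r_j(T_l)}.
\end{equation}
Indeed, $A_t^j=\max\big(a_j-S^j_t,\ \max_{s\le t}S^j_s-S^j_t\big)$, and the second entry has the law of $I_t=-\min_{s\le t}S_s^j$. Optional stopping gives $\E[S^j_t;I_t=0]\le b$, while $\E(S_t^j)^+\ge cr_j(t)$ by \eqref{eq:r}. Harris' inequality then gives $\PP(I_t=0)\le C/r_j(t)$. By the strong Markov property, $\int_0^T\PP(I_t=m)\,dt\le\int_0^T\PP(I_t=0)\,dt$. Together with \eqref{eq:r} this yields, from any starting point,
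\[
\int_0^T\PP(A_t^j=m)\,dt\le CT/r_j(T).
\]
Within time $T_l$ the chain exceeds the scale $T_l$ with probability bounded below, by Lemma~\ref{le:support}(b). By the supermartingale property it then returns to $\mathcal B_l$ before $\sigma$ with probability at most $1/2$. For the same reason, it visits $\mathcal B_l$ before $\sigma$ with probability at most $2^{l+1}\pi_l$. This proves \eqref{eq:green}. In particular $f(A_t)\to0$ if $\sigma=\infty$.

Each scale equals $T_l$ for boundedly many $l$. So \eqref{eq:f} and $T/(r_ir_j)\to0$ give
\begin{equation}\label{eq:sums}
\sum_l\pi_l\,r_i(T_l)\le Cf_i(a),\qquad\sum_l\pi_l\,\frac{T_l}{r_j(T_l)}=o(f_i(a)).
\end{equation}

\emph{Proof of (a).} Let $\bar X=\E X$ and $P_{\xi,k}(a)=\PP(\xi+X_1+\dots+X_k\ge a)$. Equation \eqref{eq:main} and the symmetry of the children give, for $a\ne0$,
\[
f(a)-\E f((a-q)^+)=\sum_{\xi,k}c_{\xi,k}\big(\xi\,P_{\xi,k}(a)+k\bar X\,P_{\xi,k-1}(a)\big).
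\]
If each $P_{\xi,k}$ is replaced by $kH$, the right-hand side becomes $H(a)\,\E q=0$. It remains to estimate the error.

Fix a large $L$. Call a label \emph{large} if its scale is at least $\min_{\mathcal B_l}T(\cdot)/L$; this has probability $O(2^{-l})$. Let $a\in\mathcal B_l$. For all but finitely many $l$, the event $\xi+X_1+\dots+X_k\ge a$ requires a large summand. Two large summands have probability $O(4^{-l})$. With $U=\xi+X_2+\dots+X_k$ we get
\[
|P_{\xi,k}(a)-kH(a)|\le C4^{-l}+k\sum_j\PP\big(X_1\text{ is large},\ |X_1^j-a_j|\le|U|\big).
\]
We have $\E|U|<\infty$ and $a_j\le r_j(T_l)\le C2^l$. So on $\mathcal B_l$ the right-hand side is at most $\sum_j\phi_j(a_j)$, with $\|\phi_j\|_1\le C2^{-l}$. For the exceptional $l$ such a bound is trivial. Now (a) follows from Dynkin's formula, \eqref{eq:green} and \eqref{eq:sums}.

\emph{Proof of (b).} For all but finitely many $l$, a big step from $a\in\mathcal B_l$ has a large side label, because $a\le a'+q$. If it lands at a point $a'\ne0$ of scale $T'$, then $T'\le2T_l$ and $1\le a_j-q_j\le r_j(T')$ for some $j$. By \eqref{eq:green},
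\begin{equation}\label{eq:landing}
\PP_a\big(A_\sigma\ne0,\ T(A_\sigma)=T'\big)\le C\sum_{l:\,2T_l\ge T'}\ \sum_j\pi_l\,\frac{T_l\,r_j(T')}{r_j(T_l)}.
\end{equation}
For fixed $T'$ this is $o(f_i(a))$ by \eqref{eq:sums}. A fixed point is visited before $\sigma$ with probability $O(H(a))=o(f_i(a))$.

\emph{Proof of (c).} By \eqref{eq:landing}, \eqref{eq:f} and \eqref{eq:Sigma}, the expectation in (c) is at most
\begin{equation}\label{eq:bad}
C\sum_l\pi_l\,r_i(T_l)\sum_{\text{bad }T'\le2T_l}\theta^*(T')\,e^{-c(\Theta(T_l)-\Theta(T'))}.
\end{equation}
Since $\theta(2^mT')\le2^m\theta(T')$, every bad scale satisfies $\theta^*(T')\le2\sum_{m\ge m_0}2^{-m/3}\theta(2^mT')$, where $m_0\to\infty$ as $\Lambda\to\infty$. Moreover
\[
\sum_{T'\le2T}\theta(2^mT')\,e^{-c(\Theta(T)-\Theta(T'))}\le C(m+1).
\]
Indeed, the terms with $2^mT'<T$ are bounded by a Riemann sum for $\int_0^\infty e^{-cs}ds$, and there are $O(m+1)$ others. So the inner sum in \eqref{eq:bad} is uniformly small for large $\Lambda$, and (c) follows from \eqref{eq:sums}.
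\end{proof}

Let $G=(f_1\cdots f_d)^{1/d}$. The inequality of arithmetic and geometric means reads
\begin{equation}\label{eq:amgm}
\frac{G(a')}{G(a)}\le\frac1d\sum_i\frac{f_i(a')}{f_i(a)},
\end{equation}
with equality only if $f(a')$ is parallel to $f(a)$. The next lemma shows that a definite loss occurs at good scales.

\begin{lemma}\label{le:loss}
There is $\eta>0$ such that for every large $a$ with $T(a)$ good, some $t$ satisfies $\E_aG(A_{t\wedge\sigma})\le(1-\eta)G(a)$.
\end{lemma}

\begin{proof}
Otherwise take a sequence of counterexamples $a_n$ with $\eta\to0$, and put $T=T(a_n)$. We may assume that $a_n/r(T)\to a\ne0$, and that we have limits $Z$ and $W_\infty$ as in Lemma~\ref{le:harnack}. As the scales are good, $f_i(a_n)\le Cr_iw$. Markov's inequality gives $\PP(X\ge r,\ X\not\le Lr)\le Cw/L$, so $W_\infty\ne0$.

Along a further subsequence the functions $f_i(r\,\cdot)/(r_iw)$ converge, locally uniformly on $\R_+^d\setminus\{0\}$, to continuous positive functions
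\[
\hat f_i(a')=\gamma_i+\int_{p\ge a'}p_i\,dW_\infty(p).
\]
The term $\gamma_i\ge0$ comes from the mass escaping to infinity. It does not depend on $a'$, by \eqref{eq:slab} and \eqref{eq:f}.

Call $a'$ \emph{accessible} if it is obtained from $a$ by finitely many moves $a''\mapsto(a''+se)^+$, $0\le s\le1$, with $e\in E$, none of which meets $0$. By Lemma~\ref{le:support}(b) and the continuity of the reflection map, the rescaled chain is close to $a'$ at a suitable time, without big steps, with probability bounded below. By \eqref{eq:amgm} and Lemma~\ref{le:mart}(a), $\hat f(a')$ must therefore be parallel to $\hat f(a)$. The same holds for non-zero limits of accessible points.

By Lemma~\ref{le:support}(c), the polyhedral cone $E\cap\R_+^d$ has dimension at least two. Take a point $e\ne0$ in the relative interior of one of its facets, say $p_j=0$. It is a limit of accessible points: move along $-e^+$ until close to $0$, and then along $e$. For small $\epsilon$, so is $e'=\max(e,\epsilon e^+)$, which is reached by the further moves $-\epsilon e^+$ and $\epsilon e^+$. Hence
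\[
\hat f(e)-\hat f(e')=\int_{p\ge e,\ p\not\ge\epsilon e^+}p\,dW_\infty(p)
\]
is parallel to the positive vector $\hat f(a)$.

The domain of integration has non-empty interior in $E$, so the integral is not zero. The coordinates that vanish at $e$ are positive multiples of $p_j$ on $E$. So $p_j\le C\epsilon$ and $|p|\ge|e|$ on the part of the domain that lies in $E$. For small $\epsilon$ this is a contradiction.
\end{proof}

\subsection{The contradiction}

A \emph{round} from a large point $a$ runs the chain until $\sigma$. If the point reached is large and has a good scale, the round continues from there as in Lemma~\ref{le:loss}. Let $\mathcal K$ be the resulting transition operator, taken to be the identity on the remaining finite set. By \eqref{eq:amgm} and Lemmas~\ref{le:mart} and~\ref{le:loss}, at infinity we have
\[
\mathcal Kf_i=(1+o(1))f_i,\qquad\mathcal KG\le(1-\eta/2)\,G,\qquad\mathcal K1_{\{a'\}}=o(\min_if_i)\quad(a'\ne0).
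\]
The last relation allows us to iterate. For each fixed $m$, as $|a|\to\infty$,
\begin{equation}\label{eq:iterate}
\mathcal K^m|f|(a)=(1+o(1))|f(a)|,\qquad\mathcal K^mG(a)\le\big((1-\eta/2)^m+o(1)\big)G(a).
\end{equation}

Put $\varrho=|f|/G$ on $\N^d\setminus\{0\}$. We claim that there are a constant $C_1$ and arbitrarily large $a$ such that
\begin{equation}\label{eq:record}
\varrho(a')\le C_1\varrho(a)\qquad\text{whenever}\qquad|f(a')|\ge|f(a)|/2 .
\end{equation}
This is clear if $\varrho$ is bounded. Otherwise, note that $|f(a)|\le CT(a)^{-1/3}$ and $G(a)\ge cT(a)^{-C}$, so that $\varrho\le C|f|^{-C_2}$ for some $C_2$. Take $C_1>2^{C_2}$, and suppose that \eqref{eq:record} fails outside a finite set. Starting at a point where $\varrho$ is larger than on that set, we obtain a sequence $a_k$ with $\varrho(a_k)\ge C_1^k$ and $|f(a_k)|\ge c2^{-k}$. This is impossible.

For $a$ as in \eqref{eq:record} we have $|f|\le\frac12|f(a)|+C_1\varrho(a)G$ everywhere. Applying $\mathcal K^m$ and using \eqref{eq:iterate} gives $1\le\frac12+C_1(1-\eta/2)^m$, which is false for large $m$. Hence $D_3=0$ implies $\E|q|^2<\infty$. \qed

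\section{The case of finite variance}\label{sec:gauss}

By Sections~\ref{sec:stable} and~\ref{sec:max}, case (I) is exactly the case $D_3\ne0$. To finish the proof of Theorems~\ref{Th1} and~\ref{Th2}, assume that $q$ has a finite covariance matrix $\Sigma$, and put $\kappa=\kappa(\Sigma)$.

Let $B$ be a Brownian motion with covariance $\Sigma$, started at $\one$, and let $\tau$ be its exit time from the orthant. The expansion of the heat kernel in a cone~\cite{BS} gives
\begin{equation}\label{eq:BM}
\PP(B_t>L\one\text{ for some }t<\tau)\ge cL^{-\kappa},\qquad\PP\big(\sup_{t\le\tau}|B_t|+\sqrt\tau\ge L\big)\le CL^{-\kappa}.
\end{equation}
As in Section~\ref{sec:stable}, we use Donsker's theorem at a geometric sequence of scales with ratio $L$, and then let $L\to\infty$.

\subsection{The bound $\kappa\ge4$ and the mean size}\label{sec:stages}

For large $r$, the walk goes from any $p\ge r\one$ into the set $\{p\ge Lr\one\}$ with probability at least $cL^{-\kappa}$. We may also require that it stays above $r\one/2$, makes only steps with $|q|\le r/4$, and moves by at most $C_Lr$. Chaining such stages from a fixed tree, we reach $\{p\ge r\one\}$ with weight $r^{-\kappa-o(1)}$. With probability bounded below, the walk then makes $r^2$ further steps of this kind.

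Along all these spines, the spine child has strictly the largest label norm. So they produce distinct trees, and
\[
\PP(|X|\ge r/2)\ge r^{2-\kappa-o(1)}.
\]
As $\E|X|^2<\infty$, we get $\kappa\ge4$. In particular $d\ge2$.

By H\"older's inequality and \eqref{eq:BM}, $\E[1+|B_L|^2;\tau>L]\le CL^{1-3\kappa/8}\to0$. Put $\phi(p)=|p|^2+r_0^2$, and run the walk from $p$ for time $L\phi(p)$, killed outside the orthant. If $L$ and then $r_0$ are large, the expectation of $\phi$ at the end is at most $\phi(p)/2$. Iterating, the mean exit time from $p$ is at most $2L\phi(p)$. Marking a vertex shows that $\sum nW(p,n)$ is the mean exit time from $X$. Hence $\E v<\infty$.

\subsection{The lower bound}

Write $Y=Y'+Y''$ with independent walks, where $Y'$ performs, at half their rate, finitely many steps that generate $\mathbb L$. We use two consequences of the classical local limit theorem. First,
\begin{equation}\label{eq:loc}
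\PP(Y_t'=y)\le Ct^{-(d+1)/2}\big(1+|y-\E Y_t'|^2/t\big)^{-1}.
\end{equation}
Secondly, let $y\in\mathbb L$ with $|y-\E Y_t'|\le\epsilon\sqrt t$. Then the event that $Y'_t=y$ and $|Y'_s-\E Y'_s|\le2\epsilon\sqrt t$ for all $s\le t$ has probability at least $c_\epsilon t^{-(d+1)/2}$.

Use the stages of Section~\ref{sec:stages} forwards from a fixed tree, and backwards from $(0,n)$ after a fixed spine, up to a scale $r\asymp\delta\sqrt n$. Since $\E v<\infty$, each stage may be required to have size at most $C_L$ times the square of its scale. For small $\delta$ the two pieces have total size at most $n/2$. Their total weight is at least $n^{-\kappa-o(1)}$.

It remains to join their endpoints $y_1$ and $y_2$. Consider $y_1+Y''_t+\E Y'_t$. By Donsker's theorem, the law of large numbers and the renewal theorem, the following event has probability bounded below: the label stays within $r/100$ of the segment between the two labels, and the whole vector ends within $r/50$ of $y_2$ during a time interval of length $c\sqrt n$, located at times of order $n$. At each such time, $Y'-\E Y'$ supplies the exact correction and stays $O(r/50)$ with probability at least $cn^{-(d+1)/2}$.

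Integrating over $t$ gives weight at least $cn^{-d/2}$. The spine child still has the largest label, so the trees are distinct. Thus $W(0,n)\ge n^{-\kappa-d/2-o(1)}$.

\subsection{The upper bound}

Put $N(p,v)=|p|+\sqrt v$, and follow a child with largest $N$ from the root to a leaf. Read upwards, each step of this spine multiplies $N$ by at most a constant. By \eqref{eq:BM}, a walk with this property reaches $N\ge r$ inside the orthant with probability at most $r^{-\kappa+o(1)}$. It makes at most $4r^2$ steps with $N\le2r$. Therefore
\[
W(\text{size}\ge n)\le n^{1-\kappa/2+o(1)}.
\]
The size coordinate of $Y''_s+\E Y'_s$ increases at least at a fixed positive rate. So \eqref{eq:loc} gives $\int_t^{2t}\PP(Y_s=y)\,ds\le Ct^{-d/2}$. Using \eqref{eq:up1} with $t=n^{1-\epsilon}$, we obtain
\begin{equation}\label{eq:Wstar}
W^*(n)\le n^{-\kappa/2-d/2+o(1)}.
\end{equation}
Since $d\ge2$, the last two displays imply, for $r\ge1$,
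\begin{equation}\label{eq:side}
\PP(v\ge m,\ |q|\le r)\le m^{1-\kappa/2+o(1)}\min\big(1,r^dm^{-d/2}\big)\le r^2\,m^{-\kappa/2+o(1)}.
\end{equation}

Inside the orthant, the norm of $-S$ increases by a bounded amount at each step. By \eqref{eq:BM} again, $-S$ reaches norm $r$ or makes $r^2$ steps before leaving the orthant with probability at most $r^{-\kappa+o(1)}$. Put $m=\lfloor n^{1-\epsilon}\rfloor$. The event that defines $\pi(n)$ is contained in the union of three events.
\begin{itemize}
\item The walk $-S$ survives $m$ steps. This has probability at most $m^{-\kappa/2+o(1)}$.
\item Among its first $m$ steps it survives one of size at least $m$. From a position of norm $r$, such a step has $|q|\le r+C$. Summing \eqref{eq:side} over dyadic $r\le Cm$ gives the bound $m^{-\kappa/2+o(1)}\sum_rr^{4-\kappa+o(1)}\le m^{-\kappa/2+o(1)}$.
\item The first $m$ sizes, truncated at $m$, add up to at least $n/2$. By Chernoff's bound this has probability $O(e^{-n/2m})$.
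\end{itemize}
Hence $\pi(n)\le n^{-\kappa/2+o(1)}$. With \eqref{eq:up2} and \eqref{eq:Wstar} we get $W(0,n)\le n^{-\kappa-d/2+o(1)}$. This completes the proof of Theorems~\ref{Th1} and~\ref{Th2}. \qed

\section{Examples: proof of Theorem~\ref{Th3}}\label{sec:examples}

\subsection{Product weights}

Since $u^*$ is unique, it lies on the diagonal, and the normalized equation still has product form. Given the shape of a tree, the coordinates of its label are independent and identically distributed. So $\operatorname{Cov}(X^1,X^2)\ge0$. In a random step, $\xi$ has independent coordinates and is independent of the arity $k$. The arity is not constant, because $\varphi'(0)>0$.

Suppose that we are in case (II), so that $d\ge2$. All off-diagonal entries of $\Sigma$ are equal to
\[
\E(k-1)\operatorname{Cov}(X^1,X^2)+\operatorname{Var}(k)\,(\E X^1)^2>0 .
\]
Then $\Sigma^{1/2}$ has positive entries, and the cone $\Sigma^{-1/2}\R_+^d$ strictly contains $\R_+^d$. The orthant has exponent $d$, so $\kappa<d\le4$. This contradicts Theorem~\ref{Th2} and proves (a).

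\subsection{Case (I) in every dimension}

Let $U=u_1\cdots u_d$ and
\[
Q=1+B(u)y+y^2,\qquad B=U+U^{-1}+\delta\sum_j(u_j+u_j^{-1}).
\]
Before normalization, $M=x-(1-xB)^2/(4x)$. We show that case (I) holds for all small $\delta>0$.

Suppose that $D_3=0$ along a sequence $\delta\to0$. The point $u^*$ is diagonal, $\rho$ is bounded below, and $\rho B(u^*)\le1$. So we may assume that $\rho\to x_0>0$ and $u_1^*\cdots u_d^*\to U_0>0$. Regard the coefficients of $R(\rho,u^*u)$ and $M(\rho,u^*u)$ as measures on $\Z^d$. By \eqref{eq:D3} they have the same moments up to order three.

Let $s(p)=1+\frac1d\sum_jp_j$, and let $z(p)$ be the Euclidean distance from $p$ to the diagonal. On the support of $R$ we have $\min_jp_j=-1$, hence $s\in\frac1d\N$ and $s\le Cz$. For $i=1,2,3$ it follows that
\[
0\le\int s^i\,dM=\int s^i\,dR\le C\int z^2(1+s)\,dR=C\int z^2(1+s)\,dM=O(\delta).
\]
In the limit, $UM$ minus a constant has a zero of order four at $U_0$. This means that, for some $c'$,
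\[
(U-x_0-x_0U^2)^2-4x_0^2U^2+c'U=x_0^2(U-U_0)^4 .
\]
The coefficients of $U^0$ and $U^3$ give $U_0=1$ and $x_0=\frac12$. The coefficients of $U^2$ are then $\frac12$ and $\frac32$, a contradiction.

\subsection{Case (II) in every dimension $d\ge2$}

Let
\[
Q=1+B(u)y+\epsilon y^2,\qquad B=\frac{1-\delta}{d(d-1)}\sum_{i\ne j}\frac{u_i}{u_j}+\frac\delta{2d}\sum_j(u_j+u_j^{-1}).
\]
As $\delta\to0$, the covariance $\Sigma_B$ of $B$ tends to a multiple of the projection onto $\one^\perp$, and $\kappa(\Sigma_B)\to\infty$. Consider the quartic form
\[
g(p)=\big((\one\cdot p)^2-\tfrac14\|p\|^2\big)^2 .
\]
On $\R_+^d$ it has a nonnegative gradient, and its Laplacian along $\one^\perp$ is at most $-\frac14|p|^2$. Fix $\delta$ so small that $\operatorname{tr}(\Sigma_B\nabla^2g)\le-c|p|^2$ there.

Let $\beta$ and $\omega$ be the measures given by the coefficients of $\rho B(u^*u)$ and $\rho\epsilon F(\rho,u^*u)$. Then $q$ has law $\beta+2\omega$. The majorant $y=x(1+y+\epsilon y^2)$ shows that $\liminf\rho\ge1$ as $\epsilon\to0$. Since $B\ge1$ at positive points, with equality only at $\one$, it follows that $\rho\to1$, $u^*\to\one$, and the mass $|\omega|$ tends to $0$.

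Let $\omega_h$ be the part of $\omega$ that comes from trees of height at most $h$, and put $m_h=\int|p|^2d\omega_h$. Then
\[
\omega_h\le\omega_{h+1}\le\rho^2\epsilon\,\delta_0+\beta*\omega_h+\omega_h*\omega_h .
\]
We integrate $g\ge0$ and use the identity
\[
g(p+q)=g(p)+q\cdot\nabla g(p)+\tfrac12\,q^\top\nabla^2g(p)\,q+p\cdot\nabla g(q)+g(q).
\]
Since $\beta+2\omega$ is a centred probability measure and $\nabla g\ge0$, the integral of $g(p)+q\cdot\nabla g(p)$ against $(\beta+2\omega_h)(dq)$ is at most $g(p)$. What remains is
\[
0\le-cm_h+Cm_h^2+C|\omega| .
\]
Also $m_0=0$ and $m_{h+1}\le C(m_h+|\omega|)$. For small $\epsilon$, induction gives $m_h\le C|\omega|$ for all $h$. Hence $q$ has finite variance, and its covariance tends to $\Sigma_B$ as $\epsilon\to0$. By Theorem~\ref{Th2}, $\alpha\to\kappa(\Sigma_B)+d/2$. This proves (b). \qed

\end{document}
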